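# A short proof of the point-interaction limit at the Minnaert frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantile, Posilicano and Sini proved that the frequency-dependent Schrödinger operator describing a small high-contrast bubble converges in norm resolvent sense to a point interaction at the Minnaert frequency, and to the free Laplacian at every other frequency. We give a short proof with the same rates. Written in terms of the interior Neumann-to-Dirichlet map, the problem is a rank-one perturbation of a uniformly invertible operator, so it reduces to one scalar equation. That equation also gives self-adjointness and the expansions of the scattered field, for any connected Lipschitz bubble.

## 1. The theorems

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. We translate the centre of contraction $y_0$ to the origin; it need not lie in $\Omega$. For $0<\varepsilon\le 1/2$ put
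$$
\Omega_\varepsilon=\varepsilon\Omega,\qquad \Gamma_\varepsilon=\varepsilon\Gamma,\qquad \tau=\varepsilon^{-2}-1,\qquad G_k(x)=\frac{e^{ik|x|}}{4\pi|x|}.
$$
For $\operatorname{Im}z>0$, the free resolvent is $R_zf=(-\Delta-z^2)^{-1}f=G_z*f$.

We write $\langle\psi,\phi\rangle$ for the *bilinear* pairing of $H^{-1/2}(\Gamma)$ with $H^{1/2}(\Gamma)$, and we omit trace operators. The distribution $\chi\mapsto\langle\psi,\chi\rangle$ is denoted by $\psi\delta_\Gamma$. The single layer operator $S_k$ sends $\psi$ to the trace of $G_k*(\psi\delta_\Gamma)$. The capacitance and the Minnaert frequency are
$$
c_\Omega=\langle S_0^{-1}1,1\rangle>0,\qquad \omega_M=\sqrt{c_\Omega/|\Omega|}.
$$

For $k>0$ with $k^2$ below the first Dirichlet eigenvalue of $\Omega$, let $\Lambda_k$ be the interior Dirichlet-to-Neumann map of $\Delta+k^2$. Thus $\Lambda_k\phi=\psi$ means that $\phi$ is the trace of some $w\in H^1(\Omega)$ with
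$$
\int_\Omega(\nabla w\cdot\nabla\chi-k^2w\chi)=\langle\psi,\chi\rangle\qquad\text{for all }\chi\in H^1(\Omega).\tag{1}
$$
Let $\Lambda^\varepsilon_\omega$ be the same map for $\Omega_\varepsilon$ at frequency $\omega$. It is defined when $\varepsilon\omega$ is small.

The operator $H_\omega(\varepsilon)$ of [MPS] acts in $L^2(\mathbb R^3)$ as the Laplacian off $\Gamma_\varepsilon$. Its domain consists of those $u\in H^1(\mathbb R^3)$ whose Laplacian off $\Gamma_\varepsilon$ is in $L^2$ and which satisfy
$$
[\partial_\nu u]:=\partial_\nu^{\rm ex}u-\partial_\nu^{\rm in}u=\tau\Lambda_\omega^\varepsilon u\qquad\text{on }\Gamma_\varepsilon .
$$

The point interaction at the origin with parameter $\alpha\in\mathbb R$ is the self-adjoint operator $\Delta_\alpha$ with resolvent [AGHH, Theorem I.1.1.2]
$$
(-\Delta_\alpha-z^2)^{-1}f=R_zf+\Big(\alpha-\frac{iz}{4\pi}\Big)^{-1}(R_zf)(0)\,G_z .\tag{2}
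$$
The operator $\Delta_{y_0}$ of [MPS] is the case $\alpha=0$, where the coefficient in (2) is $4\pi i/z$.

The main theorem of [MPS], their Theorem 1.1, is contained in the following statement.

**Theorem A.** *Let $\omega>0$. For all small $\varepsilon$, the operator $H_\omega(\varepsilon)$ is self-adjoint. For each $z$ with $\operatorname{Im}z>0$ there is a constant $C$ such that, for all small $\varepsilon$, the resolvent below exists and satisfies, in the operator norm of $L^2(\mathbb R^3)$,*
$$
\begin{aligned}
\big\|(-H_\omega(\varepsilon)-z^2)^{-1}-(-\Delta-z^2)^{-1}\big\|&\le C\varepsilon &&\text{if }\omega\ne\omega_M,\\
\big\|(-H_\omega(\varepsilon)-z^2)^{-1}-(-\Delta_{y_0}-z^2)^{-1}\big\|&\le C\varepsilon^{1/2} &&\text{if }\omega=\omega_M .
\end{aligned}
$$

The same proof gives the scattering results. Fix an open ball $B\supset\overline\Omega$ centred at $0$, let $\|h\|_{L^2_s}=\|(1+|x|^2)^{s/2}h\|_{L^2(\mathbb R^3)}$, and set
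$$
D(z)=\omega_M^2-\omega^2-\frac{i\varepsilon z\,\omega^2c_\Omega}{4\pi},\qquad t(z)=\frac{\varepsilon\,\omega^2c_\Omega}{D(z)}.\tag{3}
$$

**Theorem B.** *Let $s>1/2$ and $\omega_1>0$. There are $\varepsilon_0,C>0$ such that the following holds for $\varepsilon<\varepsilon_0$, $0<\omega\le\omega_1$, and every solution $u^{\rm in}$ of $(\Delta+\omega^2)u^{\rm in}=0$ in $\mathbb R^3$. There is exactly one $u\in H^1_{\rm loc}(\mathbb R^3)$ such that*
$$
(\Delta+\omega^2)u=0\ \text{ off }\Gamma_\varepsilon,\qquad \partial^{\rm ex}_\nu u=\varepsilon^{-2}\partial_\nu^{\rm in}u\ \text{ on }\Gamma_\varepsilon,
$$
*and $u-u^{\rm in}$ satisfies the outgoing Sommerfeld condition. Moreover,*
$$
\big\|u-u^{\rm in}-t(\omega)\,u^{\rm in}(0)\,G_\omega\big\|_{L^2_{-s}}\le C\,\frac{\varepsilon^{3/2}}{|D(\omega)|}\,\|u^{\rm in}\|_{H^2(B)} .
$$

Since $|D(\omega)|\ge|\omega_M^2-\omega^2|$, this contains [MPS, Theorem 1.3], without the restriction $|\omega-\omega_M|\ge c_M\varepsilon$ made there. It also contains [MPS, Theorem 1.2]. Indeed, for fixed $\omega\neq\omega_M$ we have $t(\omega)=\varepsilon\omega^2c_\Omega/(\omega_M^2-\omega^2)+O(\varepsilon^2)$, and the error is $O(\varepsilon^{3/2})$. For $\omega=\omega_M$ we have $t(\omega)=4\pi i/\omega$, and the error is $O(\varepsilon^{1/2})$.

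## 2. Previous work and what is new

Ammari, Fitzpatrick, Gontier, Lee and Zhang [AFGLZ] derived the Minnaert frequency and the far-field monopole approximation for bubbles of general shape. Mantile, Posilicano and Sini [MPS] proved Theorem A for $z\notin i\mathbb R_+$ and smooth $\Gamma$, remarking that $C^{1,1}$ suffices. I know of no other proof of that theorem.

The closest simplification is due to Li and Sini [LS]. They proved the estimate of Theorem B for $C^2$ boundaries, general material constants, and frequencies in a compact subset of $(0,\infty)$. They also obtained weighted resolvent estimates for the acoustic operator, which is a different operator from $H_\omega(\varepsilon)$. Their Lippmann–Schwinger argument avoids abstract singular perturbation theory, but it still relies on the spectral properties and frequency expansion of the Neumann–Poincaré operator $K_k$. So does the recent work [DLSZ] on bubbles in a cavity. Mantile and Posilicano [MP] give a resolvent formula for the acoustic operator on Lipschitz domains, and resonance expansions on $C^{1,\alpha}$ domains.

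Feppon and Ammari [FA] introduced a variational approach to the resonances, used recently in [DLS]. It separates the constants from the mean-zero functions in the bubble. It needs the exterior Helmholtz problem and the low-frequency behaviour of its Dirichlet-to-Neumann map.

**The contribution here is the proof.** In [MPS], the small eigenvalue of $\Lambda_{\varepsilon\omega}$ makes the boundary operator degenerate. The Minnaert frequency then appears at order $\varepsilon^2$ and the radiation term at order $\varepsilon^3$. We invert $\Lambda_{\varepsilon\omega}$ first. The two effects then appear at orders $1$ and $\varepsilon$, as explicit multiples of *the same rank-one operator*.

| Step | In [MPS] | Here |
|---|---|---|
| Expansions | $K_k$ to third order, $S_k$ and $S_k^{-1}$, with integral identities for the coefficients | Leading term of $\Lambda_k^{-1}$, and $S_k$ to first order |
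| Inversion | Spectral decomposition of $K_0$ and a Schur complement, in three frequency regimes | One scalar equation for all regimes |
| Self-adjointness | Abstract Kreĭn-type theorems | The same equation at $z^2=\pm i$ |
| Real frequencies | Limiting absorption principle | Cauchy–Schwarz and interior regularity |

The proof uses no Neumann–Poincaré operator, exterior Dirichlet-to-Neumann map or analytic Fredholm theory. It also covers Lipschitz boundaries, imaginary $z$, and frequencies down to $0$.

The individual ingredients are familiar. Rescaling and expanding at low energy is the classical route to point interactions [AGHH, Chapter I.1]. The splitting in Lemma 1 is the one used in [FA, DLS], and Lemma 2 is a standard expansion. Lemma 3, and its use by duality, appear in the appendix of [MPS]. All three lemmas are proved below.

## 3. Preliminaries

Besides the Poincaré, Sobolev, Morrey and trace inequalities, the Lax–Milgram lemma and interior $H^2$ regularity, we use three textbook facts.

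**(F1)** The operator $S_0:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is a positive isomorphism [McL, Corollary 8.13]. This is already needed to define $c_\Omega$.

**(F2)** If $u\in H^1_{\rm loc}(\mathbb R^3)$ and its Laplacian off $\Gamma$ is $F\in L^2_{\rm loc}(\mathbb R^3)$, then $\Delta u=F+[\partial_\nu u]\delta_\Gamma$ in $\mathbb R^3$. This is Green's formula, which defines the weak normal derivatives [McL, Chapter 4].

**(F3)** For $\operatorname{Im}k>0$, call $u$ *$k$-outgoing* if $u\in H^1(\mathbb R^3)$. For $k>0$, call it so if $u\in H^1_{\rm loc}(\mathbb R^3)$ and $(\partial_{|x|}-ik)u=o(1/|x|)$ at infinity. In both cases $G_k*(\psi\delta_\Gamma)$ is the unique $k$-outgoing solution of $(-\Delta-k^2)u=\psi\delta_\Gamma$. The first case follows from the Fourier transform; for the second see [McL, Chapters 6 and 9].

Define the rank-one operator
$$
J\psi=\langle\psi,1\rangle\,1 .
$$
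Operator-valued $O(\cdot)$ terms refer to the norm from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$, and $\|\psi\|$ is the $H^{-1/2}(\Gamma)$ norm.

**Lemma 1.** *For small $k>0$, the map $\Lambda_k$ is invertible and*
$$\Lambda_k^{-1}=-\frac{1}{k^2|\Omega|}\,J+O(1).$$

*Proof.* Given $\psi$, we solve (1) for $w=m+w_0$, where $m$ is constant and $\int_\Omega w_0=0$. Constants and mean-zero functions are orthogonal for the form in (1), so the problem splits. Taking $\chi=1$ gives $-k^2|\Omega|\,m=\langle\psi,1\rangle$. On mean-zero functions the form is coercive, uniformly for small $k$, by Poincaré's inequality. Hence $w_0$ exists, is unique, and satisfies $\|w_0\|_{H^1(\Omega)}\le C\|\psi\|$. Take traces. ∎

**Lemma 2.** *For complex $k$ with $|k|\le1$,*
$$S_k=S_0+\frac{ik}{4\pi}\,J+O(|k|^2).$$

*Proof.* Write
$$
G_k=G_0+\frac{ik}{4\pi}+r,\qquad r(x)=\frac1{4\pi}\sum_{n\ge2}\frac{(ik)^n}{n!}|x|^{n-1}.
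$$
For $n\ge2$, the function $|x|^{n-1}$ has norm at most $C^n$ in $H^2(2B)$. The most singular case is $|x|$, whose second derivatives are $O(1/|x|)$ and hence square integrable. Thus $\|r\|_{H^2(2B)}\le C|k|^2$.

For $x\in\Omega$ and $|\beta|\le1$, the trace inequality gives
$$
|\partial^\beta(r*\psi\delta_\Gamma)(x)|=|\langle\psi,(\partial^\beta r)(x-\cdot)\rangle|\le C\|\psi\|\,\|r\|_{H^2(2B)},
$$
first for smooth kernels and then for $r$ by density. So $\|r*\psi\delta_\Gamma\|_{H^1(\Omega)}\le C|k|^2\|\psi\|$. Take traces. ∎

**Lemma 3.** *For $v\in H^2(B)$ we have $|v(0)|\le C\|v\|_{H^2(B)}$ and*
$$\|v(\varepsilon\,\cdot)-v(0)\|_{H^{1/2}(\Gamma)}\le C\varepsilon^{1/2}\|v\|_{H^2(B)}.$$

*Proof.* The embeddings $H^2(B)\subset W^{1,6}(B)\subset C(\overline B)$ give the first bound. For $V=v(\varepsilon\,\cdot)$, the Morrey and Hölder inequalities and a change of variables give
$$
\|V-V(0)\|_{H^1(B)}\le C\|\nabla V\|_{L^6(B)}=C\varepsilon^{1/2}\|\nabla v\|_{L^6(\varepsilon B)}\le C\varepsilon^{1/2}\|v\|_{H^2(B)} .
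$$
Take traces. ∎

## 4. The main estimate

Both theorems concern the following problem. Given a background field $v\in H^2_{\rm loc}(\mathbb R^3)$, find $u$ such that
$$
u-v\ \text{ is $z$-outgoing},\qquad(-\Delta-z^2)(u-v)=-\tau(\Lambda^\varepsilon_\omega u)\,\delta_{\Gamma_\varepsilon}.\tag{P}
$$

**Proposition.** *For each $L\ge1$ there are $\varepsilon_0,C>0$ with the following property. Let $\varepsilon<\varepsilon_0$, let $\operatorname{Im}z>0$ or $z>0$, and assume*
$$
0<\omega\le L,\qquad |z|\le L,\qquad |D(z)|\ge\varepsilon/L.\tag{4}
$$
*Then (P) has exactly one solution. For every $h\in C_c^\infty(\mathbb R^3)$ it satisfies*
$$
\Big|\int_{\mathbb R^3}\big(u-v-t(z)\,v(0)\,G_z\big)h\Big|\le C\,\frac{\varepsilon^{3/2}}{|D(z)|}\,\|v\|_{H^2(B)}\,\|G_z*h\|_{H^2(B)}.\tag{5}
$$

*Proof.* By linearity we may assume $\|v\|_{H^2(B)}\le1$. Write $D=D(z)$. All constants depend only on $\Omega$, $B$ and $L$.

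**Step 1: an equation on $\Gamma$.** Put $U=u(\varepsilon\,\cdot)$ and $V=v(\varepsilon\,\cdot)$. Under this dilation the Laplacian contributes a factor $\varepsilon^{-2}$, while the Dirichlet-to-Neumann map and the surface delta each contribute $\varepsilon^{-1}$. So (P) says that $U-V$ is $\varepsilon z$-outgoing and
$$
(-\Delta-\varepsilon^2z^2)(U-V)=-\tau(\Lambda_{\varepsilon\omega}U)\,\delta_\Gamma .
$$
By (F3), this is equivalent to
$$
U=V-G_{\varepsilon z}*(\psi\delta_\Gamma),\qquad\psi=\tau\Lambda_{\varepsilon\omega}U.\tag{6}
$$
The first equation determines $U$ from $\psi$ and gives $U=V-S_{\varepsilon z}\psi$ on $\Gamma$. By Lemma 1, the second says that $U=\tau^{-1}\Lambda_{\varepsilon\omega}^{-1}\psi$ on $\Gamma$. Hence solutions of (P) correspond bijectively to solutions $\psi\in H^{-1/2}(\Gamma)$ of
$$
\big(S_{\varepsilon z}+\tau^{-1}\Lambda_{\varepsilon\omega}^{-1}\big)\psi=V\quad\text{on }\Gamma.\tag{7}
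$$

**Step 2: a scalar equation.** Since $\tau^{-1}=\varepsilon^2/(1-\varepsilon^2)$, Lemmas 1 and 2 show that the operator in (7) equals $T-bJ$, where
$$
T=S_0+O(\varepsilon^2),\qquad b=\frac1{(1-\varepsilon^2)\,\omega^2|\Omega|}-\frac{i\varepsilon z}{4\pi}.
$$
By (F1), $T$ is invertible for small $\varepsilon$, and $T^{-1}=S_0^{-1}+O(\varepsilon^2)$. So (7) holds if and only if
$$
\psi=T^{-1}(V+bq),
$$
where the number $q=\langle\psi,1\rangle$ solves
$$
\big(b\,\langle T^{-1}1,1\rangle-1\big)\,q=-\langle T^{-1}V,1\rangle.\tag{8}
$$
Using Lemma 3 for the last formula, we have
$$
\omega^2b=\frac1{|\Omega|}-\frac{i\varepsilon z\omega^2}{4\pi}+O(\varepsilon^2),\qquad
\langle T^{-1}1,1\rangle=c_\Omega+O(\varepsilon^2),\qquad
\langle T^{-1}V,1\rangle=c_\Omega v(0)+O(\varepsilon^{1/2}).
$$
Multiplied by $\omega^2$, equation (8) therefore reads
$$
\big(D+O(\varepsilon^2)\big)\,q=-\omega^2\big(c_\Omega v(0)+O(\varepsilon^{1/2})\big).
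$$
By (4), the coefficient on the left is $D(1+O(\varepsilon))$, which is nonzero for small $\varepsilon$. This proves existence and uniqueness, and gives
$$
q=-\frac{\omega^2}{D}\big(c_\Omega v(0)+O(\varepsilon^{1/2})\big),\qquad \|\psi\|\le C(1+|bq|)\le\frac C{|D|}.\tag{9}
$$
The last inequality uses that $\omega^2b$ and $D$ are bounded.

**Step 3: the field.** Let $w=G_z*h$, so that $G_{\varepsilon z}*[h(\varepsilon\,\cdot)]=\varepsilon^{-2}w(\varepsilon\,\cdot)$. Since $G_{\varepsilon z}$ is even, (6) gives
$$
\int(u-v)h=\varepsilon^3\int(U-V)\,h(\varepsilon\,\cdot)=-\varepsilon\,\langle\psi,w(\varepsilon\,\cdot)\rangle.\tag{10}
$$
By Lemma 3 and then (9), the right side equals
$$
-\varepsilon q\,w(0)+O\big(\varepsilon^{3/2}\|\psi\|\,\|w\|_{H^2(B)}\big)
=t(z)\,v(0)\,w(0)+O\Big(\frac{\varepsilon^{3/2}}{|D|}\|w\|_{H^2(B)}\Big).
$$
As $w(0)=\int G_zh$, this is (5). ∎

## 5. Proofs of the theorems

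### Proof of Theorem A

Write $H=H_\omega(\varepsilon)$ and fix $z$ with $\operatorname{Im}z>0$. We read off from (3):

- If $\omega\ne\omega_M$, then $D(z)\to\omega_M^2-\omega^2\ne0$ as $\varepsilon\to0$, and $t(z)=O(\varepsilon)$.
- If $\omega=\omega_M$, then $|D(z)|=\varepsilon|z|\omega_M^2c_\Omega/(4\pi)$, and $t(z)=4\pi i/z$.

In both cases (4) holds for a suitable $L$ and all small $\varepsilon$.

Let $f\in L^2(\mathbb R^3)$. By (F2), we have $u\in\operatorname{dom}H$ and $(-H-z^2)u=f$ if and only if
$$
u\in H^1(\mathbb R^3),\qquad(-\Delta-z^2)u=f-\tau(\Lambda_\omega^\varepsilon u)\,\delta_{\Gamma_\varepsilon}.
$$
This is (P) with $v=R_zf$. By the Proposition, $-H-z^2:\operatorname{dom}H\to L^2$ is bijective. Since $R_z:L^2\to H^2$ is bounded, taking the supremum over $\|h\|_{L^2}\le1$ in (5) gives
$$
\big\|(-H-z^2)^{-1}f-R_zf-t(z)\,(R_zf)(0)\,G_z\big\|_{L^2}\le C\,\frac{\varepsilon^{3/2}}{|D(z)|}\,\|f\|_{L^2}.\tag{11}
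$$

If $\omega\neq\omega_M$, the rank-one term in (11) is $O(\varepsilon)\|f\|_{L^2}$ and the right side is $O(\varepsilon^{3/2})\|f\|_{L^2}$. This is the first estimate.

If $\omega=\omega_M$, the two subtracted terms add up to $(-\Delta_{y_0}-z^2)^{-1}f$ by (2), and the right side is $O(\varepsilon^{1/2})\|f\|_{L^2}$. This is the second estimate.

It remains to prove self-adjointness. The domain of $H$ contains the dense set $C_c^\infty(\mathbb R^3\setminus\Gamma_\varepsilon)$. For $u\in\operatorname{dom}H$, (F2) gives
$$
\int(-Hu)\,\bar u=\int|\nabla u|^2+\tau\langle\Lambda^\varepsilon_\omega u,\bar u\rangle .
$$
This is real, by (1) on $\Omega_\varepsilon$ with $\chi=\bar w$. So $H$ is symmetric. The bijectivity just proved, at $z=e^{i\pi/4}$ and $z=e^{3i\pi/4}$, shows that $H\pm i$ are onto for small $\varepsilon$. A symmetric operator with this property is self-adjoint. ∎

### Proof of Theorem B

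Take $z=\omega$ and $v=u^{\rm in}$. In both (P) and the scattering problem, $u$ solves the Helmholtz equation off $\Gamma_\varepsilon$, so $\partial^{\rm in}_\nu u=\Lambda^\varepsilon_\omega u$. The transmission condition then reads $[\partial_\nu u]=\tau\Lambda_\omega^\varepsilon u$. By (F2), the two problems coincide.

If $\omega\le\omega_M/2$, then $\operatorname{Re}D(\omega)\ge\frac34\omega_M^2$. Otherwise $|\operatorname{Im}D(\omega)|\ge\varepsilon\,\omega_M^3c_\Omega/(32\pi)$. So (4) holds with one $L$ for all $\omega\in(0,\omega_1]$, and the Proposition applies.

Let $w=G_\omega*h$. Since $s>1/2$, the Cauchy–Schwarz inequality gives, for $x\in2B$,
$$
|w(x)|\le\|G_0(x-\cdot)\|_{L^2_{-s}}\,\|h\|_{L^2_s}\le C\|h\|_{L^2_s}.
$$
As $-\Delta w=h+\omega^2w$, interior regularity yields $\|w\|_{H^2(B)}\le C\|h\|_{L^2_s}$, uniformly for $\omega\le\omega_1$. Take the supremum over $\|h\|_{L^2_s}\le1$ in (5). ∎

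## 6. Two consequences

**The exponents in Theorem A cannot be improved.** For $\omega\ne\omega_M$, (11) shows that the resolvent difference has norm $|t(z)|\,\|G_z\|_{L^2}^2+O(\varepsilon^{3/2})$. This is of exact order $\varepsilon$.

For $\omega=\omega_M$, suppose $0\notin\Gamma$. Choose $\chi\in C_c^\infty(\mathbb R^3\setminus\Gamma)$ with $\chi(0)=1$, and put $h=(-\Delta-z^2)[\chi(\cdot/\varepsilon)]$. Then $\|h\|_{L^2}\le C\varepsilon^{-1/2}$ and $\int G_zh=1$, while $\int(u-v)h=0$ by (10). Hence
$$
\Big\|u-v-\frac{4\pi i}{z}\,v(0)\,G_z\Big\|_{L^2}\ge c\,\varepsilon^{1/2}|v(0)|
$$
for some $c>0$. Now take $v=R_zf$ for a fixed $f$ with $(R_zf)(0)\neq0$.

**Every point interaction at the origin arises by detuning.** Let $\omega=\omega_M+\lambda\varepsilon$ with $\lambda\in\mathbb R$ fixed. By (3),
$$
\frac{D(z)}{\varepsilon\omega^2c_\Omega}=\alpha-\frac{iz}{4\pi}+O(\varepsilon),\qquad\alpha=-\frac{2\lambda}{c_\Omega\,\omega_M}.
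$$
If $\operatorname{Im}z>0$ and $\operatorname{Re}z\ne0$, then (4) holds for small $\varepsilon$, and $t(z)=(\alpha-\frac{iz}{4\pi})^{-1}+O(\varepsilon)$. The proofs of (11) and of self-adjointness apply unchanged. By (2), $H_{\omega_M+\lambda\varepsilon}(\varepsilon)$ converges to $\Delta_\alpha$ in norm resolvent sense, with error $O(\varepsilon^{1/2})$.
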